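\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bangle}[1]{\langle #1\rangle}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmL}{\mathrm L}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfS}{\mathsf S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dive}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

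\title{Geometric convergence of the No-U-Turn sampler for heavy-tailed targets via a weighted Poincar\'e--Lions inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For weakly confining potentials, Langevin dynamics converges only at a subexponential rate. We prove that the No-U-Turn sampler (NUTS), the standard adaptive Hamiltonian Monte Carlo method, removes this slowdown. If the target satisfies a weighted Poincar\'e inequality whose weight is a local scale of the potential, then NUTS with a small fixed step size and unlimited depth has a spectral gap, although it never sees the weight. For the Student law on $\R^d$ with $p\le d$ degrees of freedom, the gap has exact order $\min(p,p^2)/d$. For sub-exponential laws it is dimension-free. With finite depth, NUTS doubles the algebraic exponent of Langevin dynamics per gradient evaluation, up to a logarithm. All upper bounds on the error come from one Poincar\'e--Lions inequality along leapfrog orbits. It has universal constants and holds for every $C^2$ potential, step size and depth.
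\end{abstract}

\section{Introduction and main results}

The \emph{No-U-Turn sampler} \cite{HG} is a Markov chain for sampling a probability measure $\mu(\mathrm dx)\propto\rme^{-\phi(x)}\dif x$ on $\R^d$, where $\phi\in C^2(\R^d)$. Like the underdamped Langevin dynamics, it adds a velocity with standard Gaussian law $\nu$. We write
\[
\Theta=\mu\otimes\nu,\qquad H(x,v)=\phi(x)+\tfrac12|v|^2,
\]
and denote by $w\propto\rme^{-H}$ the density of $\Theta$. The Hamiltonian flow is discretized by the leapfrog scheme with step size $h>0$:
\begin{equation}\label{eq:leapfrog}
u_j=v_j-\tfrac h2\nabla\phi(x_j),\qquad x_{j+1}=x_j+hu_j,\qquad v_{j+1}=u_j-\tfrac h2\nabla\phi(x_{j+1}).
\end{equation}
This defines a volume-preserving bijection $\Psi$ of $\R^{2d}$, with orbits $z_j=(x_j,v_j)=\Psi^jz_0$, $j\in\mathbb Z$.

A \emph{segment} $(z_j)_{a\le j\le b}$ makes a \emph{U-turn} if $v_a\cdot(x_b-x_a)<0$ or $v_b\cdot(x_b-x_a)<0$. Fix a maximal depth $K\in\{1,2,\dots\}\cup\{\infty\}$. Under the \emph{standard rule}, a segment of $2^k$ points is \emph{admissible} if $k\le K$ and none of the proper subsegments obtained by repeated halving makes a U-turn. One iteration from $x$ goes as follows.
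\begin{enumerate}
\item Draw $v\sim\nu$ and independent fair bits $\omega_0,\omega_1,\dots$. Set $z_0=(x,v)$ and
\[
B_k(\omega)=\{0,\dots,2^k-1\}-\sum_{i<k}\omega_i2^i .
\]
Thus $B_{k+1}$ doubles $B_k$, forwards or backwards at random.
\item Let $I$ be the largest $B_k$ for which $(z_j)_{j\in B_k}$ is admissible.
\item Select $j\in I$ and move to $x_j$.
\end{enumerate}
Two selection schemes are in use \cite{Bet}, and all our results hold for both. Write $w(B)=\sum_{j\in B}w(z_j)$. \emph{Multinomial} selection draws $j\in I$ with probability proportional to $w(z_j)$. \emph{Biased progressive} selection starts from the candidate $0$. At each doubling $B_{k+1}\subset I$, it replaces the candidate by a multinomial draw from $B_{k+1}\setminus B_k$, with probability $\min\{1,w(B_{k+1}\setminus B_k)/w(B_k)\}$.

The transition operator $\sfP$ is self-adjoint on $\rmL^2(\mu)$, whose norm and inner product are written $\|\cdot\|$ and $(\cdot,\cdot)$. If the initial law has density $f$ with respect to $\mu$, then $\Var_\mu(\sfP^nf)$ is the $\chi^2$-divergence to $\mu$ after $n$ iterations. We set
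\[
\calD(f)=\|f\|^2-\|\sfP f\|^2,\qquad \gap(\sfP)=1-\|\sfP\|_{\rmL^2_0(\mu)\to\rmL^2_0(\mu)},\qquad \Phi(f)=(\operatorname{ess\,sup}f-\operatorname{ess\,inf}f)^2,
\]
where $\rmL^2_0(\mu)$ consists of the centered functions. Table~\ref{tab:rates} shows what our results give for the two benchmark potentials of Brigati, Stoltz, Wang and Wang \cite{BSWW}. Here $\bangle x=\sqrt{1+|x|^2}$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Potential $\phi$ & Underdamped Langevin, & NUTS, finite depth, & NUTS, $K=\infty$,\\[-4pt]
 & time $t$ \cite{BSWW} & $T$ gradient evaluations & $n$ iterations\\
\hline
$\bangle x^\alpha$, $0<\alpha<1$ & $\exp(-ct^{\alpha/(2-\alpha)})$ & $\exp(-cT^\alpha)$ & $\exp(-c_\alpha n)$\\
\hline
$(d+p)\log\bangle x$ & $t^{-p/2}$ & $(T^{-1}\log T)^p$ & $\exp(-c\min(p,p^2)\,n/d)$\\
\hline
\end{tabular}
\caption{Decay of the squared $\rmL^2$ norm for bounded centered data. The last entry is for $p\le d$, and the decay is geometric for every $p>0$. See Theorem~\ref{thm:bench}.}
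\label{tab:rates}
\end{table}

The paper makes three contributions.
\begin{enumerate}
\item We prove that NUTS has a spectral gap on heavy-tailed targets (Theorem~\ref{thm:gap}). We determine its order in the dimension and the tail index for Student laws (Theorem~\ref{thm:bench}).
\item We compare NUTS, for an arbitrary $C^2$ potential, with the diffusion that moves at the local scale of the potential (Theorem~\ref{thm:PL}).
\item We deduce a non-asymptotic bound valid for every step size and depth (Theorem~\ref{thm:weak}).
\end{enumerate}

\paragraph{Scientific motivations.}
A main reason to study kinetic dynamics under weak confinement is the sampling of heavy-tailed distributions \cite{BSWW}. With constant friction, momentum does not help in the tails. The rates in the first column of Table~\ref{tab:rates} are those of overdamped Langevin dynamics, and corresponding lower bounds in total variation are proved in \cite{BM}. See also \cite{GRW} on the limitations of non-reversible lifts in this regime.

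Geometric convergence can be restored by a change of variables \cite{JG}, or by a position-dependent speed or tempering \cite{VR,MN,FNZ}. In these methods the user supplies a function matched to the tails. It is natural to ask whether the algorithm that practitioners already run, for instance in Stan \cite{Stan}, finds this function by itself.

\paragraph{Convergence of Hamiltonian samplers.}
Livingstone, Betancourt, Byrne and Girolami \cite{LBBG} showed that Hamiltonian Monte Carlo with a position-independent integration time is not geometrically ergodic for heavy tails. They also showed that an idealized one-dimensional version is, when it uses the exact flow and a position-dependent time. This suggested that NUTS might share the property, which to our knowledge has remained unproved.

For NUTS itself, Durmus, Gruffaz, Kailas, Saksman and Vihola \cite{DGKSV} prove ergodicity, and geometric ergodicity for a class of light-tailed targets. Bou-Rabee and Oberd\"orster \cite{BO,Ob} obtain mixing times for Gaussian targets. The difficulty beyond these cases is that the selected orbit depends on the whole trajectory and has no explicit description.

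\paragraph{The variational approach.}
We adapt the hypocoercive scheme of \cite{AAMN,CLW,BS}, extended to weights in \cite{Die,BSWW}. In that scheme, one solves a divergence equation and pairs the solution with the dynamics through an averaging lemma. Related ideas appear in the theory of lifts \cite{EL} and, in discrete time, in \cite{Dub}. Our argument has three steps.
\begin{enumerate}
\item On the selected orbit, both selection schemes are diagonal in a weighted Haar basis. Hence $\calD(f)$ controls the oscillation of $f$ on every nearly straight piece of the orbit. We never need to know where the U-turn occurs.
\item An exact summation by parts along the leapfrog orbit turns this control into a bound on $\nabla f$ in a weighted $\mathrm H^{-1}$ norm.
\item A weighted divergence equation converts that bound into an $\rmL^2$ bound.
\end{enumerate}

\paragraph{Assumptions on the potential and the stopping rule.}
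The weight is a time scale over which trajectories of speed $\sqrt d$ do not bend much.

\begin{assumption}\label{a:W}
The function $W:\R^d\to(0,\infty)$ satisfies
\[
|W(x)-W(y)|\le\frac{|x-y|}{\sqrt d},\qquad W|\nabla\phi|\le\sqrt d,\qquad W^2\|\nabla^2\phi\|_{\mathrm{op}}\le1 .
\]
\end{assumption}

This is no restriction on $\phi$. One may always take $W(x)=\inf_y\{W_0(y)+|x-y|/\sqrt d\}$, where $W_0=\min\{\sqrt d/|\nabla\phi|,\|\nabla^2\phi\|_{\mathrm{op}}^{-1/2}\}$. For the benchmark potentials, $W$ grows at infinity. We set
\[
\calE_W(g)=\int W^2|\nabla g|^2\dif\mu,\qquad \calH_W=\{g\in\rmL^2(\mu)\cap\mathrm H^1_{\mathrm{loc}}:\calE_W(g)<\infty\}.
\]

We allow more general rules than the standard one. Call a segment $(z_j)_{a\le j\le b}$ \emph{straight} if two conditions hold:
\begin{itemize}
\item $H$ oscillates by at most $1/2$ on it;
\item for some $u$ with $|u|\ge\sqrt d/4$, the vectors $v_a,\dots,v_b,u_a,\dots,u_{b-1}$ all lie within distance $|u|/4$ of $u$.
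\end{itemize}

\begin{assumption}\label{a:rule}
Admissibility is a measurable property of the points of a segment. Single points are admissible, and so are both halves of an admissible segment. Every straight segment of $2^k$ points with $k\le K$ is admissible. The set $I$ is finite for almost every $(z_0,\omega)$.
\end{assumption}

Any two vectors within distance $|u|/4$ of $u$ have a positive inner product, so a straight segment contains no U-turn. The standard rule with $K<\infty$ therefore satisfies Assumption~\ref{a:rule}. So do the variants that test sums of velocities \cite{Bet}. One may also add either of the following requirements to admissibility.
\begin{itemize}
\item[(E)] $H$ oscillates by at most $\Delta$ on the segment, for a fixed $\Delta\ge1$. This is the symmetric form of the usual divergence test.
\item[(S)] The segment, and all those obtained from it by halving, satisfy $h(b-a)\le\Lambda(1+|x_b-x_a|)$, for a fixed $\Lambda\ge6$.
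\end{itemize}
When $K=\infty$, finiteness of $I$ just means that the algorithm is well defined. We introduce (S) to guarantee it. Indeed, if $\phi\to\infty$ at infinity, then (E) confines the segment to a compact set and (S) bounds its length.

\paragraph{Convergence result for a weighted Poincar\'e inequality.}
In Theorems~\ref{thm:gap} to~\ref{thm:weak}, $C$ and $C_0$ are universal constants. They do not depend on $d$, $\phi$, $W$, $h$, $K$ or the rule.

\begin{theorem}\label{thm:gap}
Let Assumptions~\ref{a:W} and~\ref{a:rule} hold with $K=\infty$, and suppose that
\begin{equation}\label{eq:wpi}
\forall g\in\calH_W,\qquad \Var_\mu(g)\le P_W\int W^2|\nabla g|^2\dif\mu .
\end{equation}
If $h\le\inf W/(C_0d)$, then
\[
\gap(\sfP)\ge\frac1{C(1+P_W)} .
\]
\end{theorem}

Inequality \eqref{eq:wpi} is the direct weighted Poincar\'e inequality of \cite{BL,CGGR}, whereas \cite{BSWW} works with its weaker converse form. It says that the diffusion with Dirichlet form $\calE_W$ has a spectral gap. The sampler inherits this gap, with a bound that does not deteriorate as $h\to0$.

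Theorem~\ref{thm:gap} follows from a comparison of quadratic forms. Define
\begin{equation}\label{eq:N}
\calN_W(f)=\min_{g\in\calH_W}\big\{\|f-g\|^2+\calE_W(g)\big\}.
\end{equation}
This equals $(f,\mathcal L_W(1+\mathcal L_W)^{-1}f)$, where $\mathcal L_W\ge0$ is the operator associated with $\calE_W$. Define also the \emph{unresolved region}
\[
\calU=\{W<C_0\,d\,h\}\cup\{W>2^{K-1}h\},
\]
where the step is too large or the longest allowed orbit is too short.

\begin{theorem}[Weighted Poincar\'e--Lions inequality for NUTS]\label{thm:PL}
Under Assumptions~\ref{a:W} and~\ref{a:rule}, for every $h>0$, every $K$ and every $f\in\rmL^2(\mu)$,
\[
\calN_W(f)\le C\,\calD(f)+C\int_\calU f^2\dif\mu .
\]
\end{theorem}

\paragraph{Convergence result for a weak Poincar\'e inequality.}
The next result uses weak Poincar\'e inequalities in the sense of \cite{RW,ALPW}. It covers finite depth and arbitrary step sizes.

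\begin{theorem}\label{thm:weak}
Let Assumptions~\ref{a:W} and~\ref{a:rule} hold. Suppose that $s,\beta\ge0$ satisfy
\begin{equation}\label{eq:weak}
\Var_\mu(g)\le s\,\calE_W(g)+\beta\,\Phi(g)\qquad\text{for all bounded }g\in\calH_W .
\end{equation}
Then, for every bounded $f$ and every $n\ge0$,
\[
\Var_\mu(\sfP^nf)\le\exp\Big(-\frac n{C(1+s)}\Big)\Var_\mu(f)+C\big(\beta+(1+s)\mu(\calU)\big)\Phi(f).
\]
\end{theorem}

We now specialize to the potentials
\[
\text{(a)}\quad\phi=(d+p)\log\bangle x,\ \ p>0,\qquad\qquad\text{(b)}\quad\phi=\bangle x^\alpha,\ \ 0<\alpha<1 .
\]

\begin{theorem}\label{thm:bench}
Suppose that $C_0\sqrt d\,(d+p)\,h\le1$ in case \textup{(a)}, and that $C_0\sqrt d\,(d+1)\,h\le1$ in case \textup{(b)}.
\begin{enumerate}
\item[(i)] Let Assumption~\ref{a:rule} hold with $K=\infty$. Then $\gap(\sfP)>0$. In case \textup{(b)}, $\gap(\sfP)\ge c_\alpha$ with $c_\alpha>0$ independent of $d$ and $h$. In case \textup{(a)} with $p\le d$,
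\[
\frac{\min(p,p^2)}{Cd}\le\gap(\sfP)\le C\Delta^2\,\frac{\min(p,p^2)}d ,
\]
where $C$ is universal and the upper bound assumes that the rule includes \textup{(E)}.
\item[(ii)] Consider the standard rule with $K<\infty$. For $T$ large, one can choose $n$ and $K$ with $n2^K\le T$ so that, for all bounded $f$,
\[
\Var_\mu(\sfP^nf)\le C'\Big(\frac{\log T}T\Big)^p\Phi(f)\ \text{ in case \textup{(a)}},\qquad
\Var_\mu(\sfP^nf)\le C'\rme^{-c'T^\alpha}\Phi(f)\ \text{ in case \textup{(b)}}.
\]
In case \textup{(a)} the exponent is optimal: for $f=\mathbf 1_{\{|x|\le1\}}$, one has $\Var_\mu(\sfP^nf)\ge c'T^{-p}$ whenever $n\ge1$ and $n2^K\le T$. The constants $c',C'>0$ depend only on $\phi$, $d$ and $h$.
\item[(iii)] Consider the standard rule with $K=\infty$, \textup{(E)} and \textup{(S)}, in case \textup{(b)} or in case \textup{(a)} with $p>1$. From any initial law with bounded density with respect to $\mu$, the sampler reaches $\chi^2$-divergence $\varepsilon$ using $O(\log(1/\varepsilon))$ gradient evaluations in expectation.
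\end{enumerate}
\end{theorem}

In (ii), $n2^K$ bounds the number of leapfrog steps. The lower bound there also shows that no finite depth gives a spectral gap in case (a). It is compatible with (iii), where the cost of an iteration is random and unbounded.

\begin{remark}[Comparison with the existing literature]
Unlike \cite{LBBG}, we treat the actual algorithm, with leapfrog error and U-turn rule, in every dimension. Unlike \cite{JG,VR,MN,FNZ}, the weight enters only the analysis. Theorem~\ref{thm:weak} also gives explicit bounds for non-Gaussian light-tailed targets, see Example~\ref{ex:light}.

There are three limitations. First, the condition $h\lesssim W/d$ uses only two derivatives of $\phi$, and is much stronger than the scaling $h\sim d^{-1/4}$ obtained for Gaussians in \cite{BO}. Second, for a product of heavy-tailed laws $W$ stays bounded along the axes, so we obtain only Example~\ref{ex:bounded}. Third, we do not prove that the standard rule with $K=\infty$ terminates without (E) and (S). Theorem~\ref{thm:gap} applies to it whenever it does.
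\end{remark}

\section{Weighted Poincar\'e--Lions inequality and averaging lemma}\label{sec:PL}

In this section and the next, $C$ denotes a universal constant that may change from line to line. For a vector field $Y$, let
\[
\nabla^\star Y=-\dive Y+\nabla\phi\cdot Y,\qquad \|Y\|_W^2=\|Y/W\|^2+\|\nabla Y\|^2+\|\nabla^\star Y\|^2,
\]
where matrices carry the Hilbert--Schmidt norm. We fix below a large universal constant $A$, and set
\[
C_0=2A,\qquad\calO=\{Adh<W<2^Kh\}.
\]

\begin{lemma}[Averaging lemma]\label{lem:avg}
Let $f$ be bounded, and let $Y\in\mathrm H^1(\R^d)^d$ have compact support in $\calO$. Then
\[
|(f,\nabla^\star Y)|\le C\,\calD(f)^{1/2}\,\|Y\|_W .
\]
\end{lemma}

\subsection{Solution to the divergence equation and proof of Theorem~\ref{thm:PL}}

By density we may assume that $f$ is bounded. We may also assume $2Adh\le2^{K-1}h$, since otherwise $\calU=\R^d$ and $\calN_W(f)\le\|f\|^2$ suffices.

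Let $g$ be the minimizer in \eqref{eq:N}, and set $X=W^2\nabla g$. The Euler--Lagrange equation gives
\begin{equation}\label{eq:div}
\nabla^\star X=f-g,\qquad \calN_W(f)=(f,f-g)=\|f-g\|^2+\|X/W\|^2 .
\end{equation}
The coefficient $W^2\rme^{-\phi}$ is positive and locally Lipschitz. Interior elliptic regularity therefore gives $g\in\mathrm H^2_{\mathr{loc}}$, and so $X\in\mathrm H^1_{\mathrm{loc}}$.

Choose a smooth $\eta_1:(0,\infty)\to[0,1]$ with $|t\eta_1'(t)|\le C$. We require it to equal $1$ on $[2Adh,2^{K-1}h]$ and to vanish outside $[\frac32Adh,\frac34 2^Kh]$. Choose a smooth $\eta_2:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R\ge W(0)$, put
\[
\eta(x)=\eta_1(W(x))\,\eta_2(|x|/R),\qquad Y=\eta X .
\]
Since $W(x)\le W(0)+|x|$ and $|\nabla W|\le1$, we have $W|\nabla\eta|\le C$. The field $Y$ has compact support in $\calO$, and
\begin{equation}\label{eq:divY}
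\nabla^\star Y=\eta(f-g)-X\cdot\nabla\eta .
\end{equation}
Hence $\|Y/W\|^2+\|\nabla^\star Y\|^2\le C\calN_W(f)$.

To bound $\nabla Y$, we use Bochner's identity
\[
\|\nabla^\star Y\|^2=\int\Big(\sum_{i,j}\partial_iY_j\,\partial_jY_i+Y^\top\nabla^2\phi\,Y\Big)\dif\mu .
\]
It follows from two integrations by parts for smooth compactly supported fields, and extends to $Y$ by density. As $Y=\eta W^2\nabla g$, the antisymmetric part of $\nabla Y$ is bounded by $C|\nabla(\eta W^2)||\nabla g|\le C|X|/W$. Together with $\nabla^2\phi\ge-W^{-2}$, this gives
\[
\|\nabla Y\|^2\le\|\nabla^\star Y\|^2+C\|X/W\|^2 .
\]
Thus $\|Y\|_W^2\le C\calN_W(f)$.

Both $1-\eta$ and $\nabla\eta$ vanish almost everywhere outside $\calU_R=\calU\cup\{|x|\ge R\}$. By \eqref{eq:div}, \eqref{eq:divY} and Lemma~\ref{lem:avg},
\[
\calN_W(f)=(f,\nabla^\star Y)+\big(f,(1-\eta)(f-g)+X\cdot\nabla\eta\big)
\le C\big(\calD(f)^{1/2}+\|f\mathbf 1_{\calU_R}\|\big)\calN_W(f)^{1/2}.
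\]
Letting $R\to\infty$ proves Theorem~\ref{thm:PL}.\qed

\subsection{Proof of Lemma~\ref{lem:avg}}

By mollification we may assume $Y\in C_{\mathrm c}^\infty(\calO)^d$. We may also assume $\calO\ne\emptyset$, so that $2^K>A$. We regard $f$ as a function on phase space, and write $f_j=f(x_j)$ along the orbit of $z=z_0$. The proof has five steps.

\subsubsection*{Step 1: Dissipation on dyadic blocks}

This step contains the known reversibility of NUTS \cite{HG,ALL,DGKSV}, in a form suited to estimates.

Identify $\omega$ with the $2$-adic integer $\sum_i\omega_i2^i$. Its law is invariant under $\omega\mapsto\omega+1$. The \emph{blocks} of length $2^k$ are the translates of $B_k(\omega)$ by $2^k\mathbb Z$. Each block of length at least $2$ is the \emph{parent} of its two halves. A block is called admissible or straight if the corresponding segment is.

The map $\sfS(z,\omega)=(\Psi z,\omega+1)$ preserves $\mathrm dz\dif\omega$, and it shifts the orbit and the blocks by one. For $\xi=(z,\omega)$, the set $I(\xi)$ is the maximal admissible block containing any one of its points. Hence $I(\sfS^j\xi)=I(\xi)-j$ for $j\in I(\xi)$. Substituting $\xi\mapsto\sfS^{-j}\xi$ in each term of the sum below, we obtain for integrable $G$
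\begin{equation}\label{eq:transport}
\iint G\dif\Theta\dif\omega=\iint\frac1{w(I)}\sum_{j\in I(\xi)}w(z_j)\,G(\sfS^j\xi)\dif\Theta\dif\omega .
\end{equation}

Let $Q_I$ be the Markov matrix on $I$ whose $j$-th row is the law of the selected index when the iteration starts from $\sfS^j\xi$. For a block $B\subset I$ with halves $B'$ and $B''$, define
\[
\psi_B=\frac{\mathbf 1_{B'}}{w(B')}-\frac{\mathbf 1_{B''}}{w(B'')},\qquad \alpha_{B'}=\min\Big\{1,\frac{w(B'')}{w(B')}\Big\},
\]
and define $\alpha_{B''}$ symmetrically. The $\psi_B$ and the constant function form an orthogonal basis of $\ell^2(I,w)$. For multinomial selection, $Q_I\psi_B=0$. For biased progressive selection, the matrices satisfy the recursion
\[
Q_B\varphi(j)=\frac{\alpha_{B'}}{w(B'')}\sum_{i\in B''}w(z_i)\varphi(i)+(1-\alpha_{B'})\,Q_{B'}\varphi(j),\qquad j\in B'.
\]
Since $\alpha_{B'}w(B')=\alpha_{B''}w(B'')$, this gives $Q_B\psi_B=(1-\alpha_{B'}-\alpha_{B''})\psi_B$. If $\varphi$ is supported in $B'$ and has weighted mean zero, the recursion gives $Q_B\varphi=(1-\alpha_{B'})Q_{B'}\varphi$ on $B'$, and $Q_B\varphi=0$ on $B''$. By induction,
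\[
Q_I\psi_B=\Big[(1-\alpha_{B'}-\alpha_{B''})\prod_{B\subseteq D\subsetneq I}(1-\alpha_D)\Big]\psi_B,
\]
where the product runs over blocks $D$. In both schemes, $Q_I$ is thus self-adjoint with spectrum in $[-1,1]$. By \eqref{eq:transport}, the selection step is reversible for $\Theta\otimes\mathrm d\omega$, and $\sfP$ is self-adjoint.

Call a block \emph{good} if its parent is straight and has length at most $2^K$. The parent of a good block is admissible, so it lies in $I$ if it meets $I$. For a good $B\subset I$ we have $\alpha_B\ge\rme^{-1/2}$. The eigenvalue of $\psi_B$ then has modulus at most $1/2$.

Sub-blocks of good blocks are good. Let $\bar f(\xi)$ be the $w$-weighted mean of $f$ over the largest good block containing $0$, and let $\bar f(\xi)=f_0$ if there is none. The vector $((f-\bar f)(\sfS^j\xi))_{j\in I}$ is the orthogonal projection of $(f_j)_{j\in I}$ on the span of the $\psi_B$ with $B$ good. Therefore
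\[
\|f\|_{\ell^2(I,w)}^2-\|Q_If\|_{\ell^2(I,w)}^2\ge\tfrac34\,\|f-\bar f\|_{\ell^2(I,w)}^2 .
\]
Now $\sfP f(x)$ is the average of $Q_If(0)$ over $(v,\omega)$. Jensen's inequality and \eqref{eq:transport} give
\begin{equation}\label{eq:e}
\int e\dif\Theta\le\tfrac43\,\calD(f),\qquad\text{where}\quad e(z)=\int\big(f(x)-\bar f(z,\omega)\big)^2\dif\omega .
\end{equation}

Suppose that $N$ is a power of $2$, that $4N\le2^K$, and that the segment $(z_j)_{|j|\le4N}$ is straight. The block of length $2N$ containing $0$ is then good. It contains a given $j$ with $|j|\le N$ with probability at least $1/2$. On this event $\bar f(\sfS^j\xi)=\bar f(\xi)$, so $|f_j-f_0|\le|(f-\bar f)(\xi)|+|(f-\bar f)(\sfS^j\xi)|$. Squaring and integrating in $\omega$, we get for almost every such $z$
\begin{equation}\label{eq:pair}
|f_j-f_0|^2\le4\big(e(z_0)+e(z_j)\big),\qquad|j|\le N .
\end{equation}

\subsubsection*{Step 2: Straight pieces of the orbit}

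By Assumption~\ref{a:W}, whenever $|y-x|\le\frac12\sqrt d\,W(x)$,
\begin{equation}\label{eq:local}
\tfrac12W(x)\le W(y)\le2W(x),\qquad|\nabla\phi(y)|\le\frac{2\sqrt d}{W(x)},\qquad\|\nabla^2\phi(y)\|_{\mathrm{op}}\le\frac4{W(x)^2}.
\end{equation}
Introduce
\[
\calO^+=\{\tfrac12Adh\le W\le2^{K+1}h\},\qquad \calG=\big\{(x,v):x\in\calO^+,\ \tfrac14\sqrt d\le|v|\le4\sqrt d\big\}.
\]
On $\calO^+$ we have $hd/W\le2/A$. Hence, for $A$ large, \eqref{eq:local} shows that for $x\in\calO^+$ and $|v|\le5\sqrt d$,
\begin{equation}\label{eq:weights}
|x'-x|\le5h\sqrt d,\quad|v'-v|\le\frac{2h\sqrt d}{W(x)}\qquad\Longrightarrow\qquad C^{-1}\le\frac{w(x',v')}{w(x,v)}\le C .
\end{equation}

Let $z\in\calG$, and write $W_\ast=W(x_0)$ and $\kappa=1/64$. Induction on $|j|$ with \eqref{eq:leapfrog} and \eqref{eq:local} gives, for $|j|\le\kappa W_\ast/h$,
\[
|x_j-x_0|\le5\kappa\sqrt d\,W_\ast,\qquad|v_j-v_0|,\ |u_j-v_0|\le4\kappa\sqrt d\le\tfrac14|v_0| .
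\]
The energy error in one step is
\begin{align*}
H(z_{j+1})-H(z_j)&=\phi(x_{j+1})-\phi(x_j)-\tfrac h2u_j\cdot\big(\nabla\phi(x_j)+\nabla\phi(x_{j+1})\big)\\
&\quad+\tfrac{h^2}8\big(|\nabla\phi(x_{j+1})|^2-|\nabla\phi(x_j)|^2\big).
\end{align*}
By \eqref{eq:local}, it is at most $Ch^2d/W_\ast^2$ in modulus. So $H$ oscillates by at most $Chd/W_\ast\le C/A$ over this range of indices. We fix $A$ large enough that this is at most $1/2$. The segment $|j|\le\kappa W_\ast/h$ is then straight, and $\frac12W_\ast\le W(x_j)\le2W_\ast$ on it.

Set $\ell(x)=\kappa W(x)/(24h)$. For $A$ large, $\ell\ge2$ on $\calO^+$. For $z\in\calG$, take the power of two $N\in[3\ell(x_0),6\ell(x_0))$. Then $4N\le\kappa W_\ast/h\le2^K$, so \eqref{eq:pair} holds for $|j|\le3\ell(x_0)$. Define
\[
M(z)^2=\frac1{\ell(x_0)}\sum_{|j|\le3\ell(x_0)}|f_j-f_0|^2 .
\]
In this range, $w(z_0)\le Cw(z_j)$ and $\ell(x_j)\in[\frac12\ell(x_0),2\ell(x_0)]$. Since $\Psi$ preserves volume,
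\[
\int_\calG\frac1{\ell(x_0)}\sum_{|j|\le3\ell(x_0)}e(z_j)\,w(z_0)\dif z
\le C\int_{\{\ell\ge1\}}\frac{\#\{j:|j|\le6\ell(x)\}}{\ell(x)}\,e(z)\,w(z)\dif z\le C\int e\dif\Theta .
\]
We combine this with \eqref{eq:e} and \eqref{eq:pair}, and argue in the same way for the single index $j=1$. The result is
\begin{equation}\label{eq:M}
\int_\calG M^2\dif\Theta+\int_\calG|f_1-f_0|^2\dif\Theta\le C\,\calD(f).
\end{equation}

\subsubsection*{Step 3: A discrete flux}

As in \cite{Die}, we use a test function with compact support in velocity. Fix $\chi_0\in C_{\mathrm c}^\infty((\frac14,4))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[\frac12,2]$. Set
\[
\chi(v)=\chi_0(|v|^2/d),\qquad a(x,v)=\chi(v)\,v\cdot Y(x),\qquad J(z)=(wa)(x_0,u_0).
\]
The function $J$ is continuous with compact support. By \eqref{eq:local}, for $A$ large, both $J$ and $J\circ\Psi^{-1}=(wa)(x_{-1},u_{-1})$ vanish outside $\calG$.

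Write $\nu(u)$ for the Gaussian density. Let $\vartheta$ be the radial function with $\nabla\vartheta=-u\,\chi\,\nu$ that vanishes for $|u|\ge2\sqrt d$. Since $\nabla\nu=-u\,\nu$, we have $0\le\vartheta\le\nu$. Moreover
\[
c_\chi:=\int\vartheta\dif u=\frac1d\int|u|^2\chi\dif\nu\ge\frac1C ,
\]
because $\nu(\frac12\le|u|^2/d\le2)$ is positive for each $d$ and tends to $1$ as $d\to\infty$.

Put $\widetilde f(x)=\int f(x+hu)\,\vartheta(u)\dif u$. Then $h\nabla\widetilde f(x)=\int f(x+hu)\,u\,\chi(u)\,\nu(\mathrm du)$. The change of variables $(x_0,v_0)\mapsto(x_0,u_0)$ preserves volume, and $u\chi(u)$ is odd. This yields the exact identity
\begin{equation}\label{eq:flux}
\int(f_1-f_0)\,J\dif z=h\int\nabla\widetilde f\cdot Y\dif\mu=h\,(\widetilde f,\nabla^\star Y).
\end{equation}

We claim that
\begin{equation}\label{eq:J}
\int\frac{J^2}{W^2}\,\frac{\mathrm dz}w\le C\|Y/W\|^2,\qquad\int|J-J\circ\Psi^{-1}|^2\,\frac{\mathrm dz}w\le Ch^2\|Y\|_W^2 .
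\end{equation}
The first bound follows from \eqref{eq:weights} and $\int(u\cdot Y)^2\,\nu(\mathrm du)=|Y|^2$.

For the second, we join $(x_0,u_0)$ to $(x_{-1},u_{-1})$ by the path $\zeta_t(z)=(y,u)$, $0\le t\le h$, defined by
\[
u=u_0+t\nabla\phi(x_0),\qquad y=x_0-tu .
\]
Each map $z\mapsto\zeta_t(z)$ is a composition of two shears, so it preserves volume. We have
\[
-\partial_t\zeta_t=\big(u,-\nabla\phi(y)\big)+\big(t\nabla\phi(x_0),\ \nabla\phi(y)-\nabla\phi(x_0)\big).
\]
The first term is the vector field $\mathcal A=v\cdot\nabla_x-\nabla\phi\cdot\nabla_v$ at $\zeta_t$, and $\mathcal Aw=0$. If $\zeta_t$ lies in the support of $a$, then $y\in\calO$ and $|u|\le2\sqrt d$. By \eqref{eq:local}, the two components of the second term are then at most $Ch\sqrt d/W(y)$ and $Ch\sqrt d/W(y)^2$. By \eqref{eq:weights}, $w(\zeta_t)\le Cw(z)$.

Using $\nabla(wa)=w(\nabla a-a\nabla H)$, we get $|\partial_t(wa)(\zeta_t)|\le C(w\mathcal R)(\zeta_t)$, where
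\[
\mathcal R=|\mathcal Aa|+\frac{h\sqrt d}W\big(|\nabla_xa|+|a||\nabla\phi|\big)+\frac{h\sqrt d}{W^2}\big(|\nabla_va|+|a||v|\big).
\]
The Cauchy--Schwarz inequality in $t$ and the volume preservation of $\zeta_t$ now give
\[
\int|J-J\circ\Psi^{-1}|^2\,\frac{\mathrm dz}w\le Ch^2\int\mathcal R^2\dif\Theta .
\]
On the support of $a$ we have $hd\le W$, $|v|\le2\sqrt d$, $|\nabla\phi|\le\sqrt d/W$ and $|\nabla\chi|\le C/\sqrt d$. Also
\[
\mathcal Aa=\chi\,\big(v^\top(\nabla Y)v-\dive Y\big)-\chi\,\nabla^\star Y-(\nabla\phi\cdot\nabla\chi)\,v\cdot Y .
\]
Therefore
\[
\mathcal R\le C\Big(\big|v^\top(\nabla Y)v-\dive Y\big|+|\nabla^\star Y|+|\nabla_x(v\cdot Y)|+\frac{|Y|+|v\cdot Y|}W\Big).
\]
Under $\nu$, the first term in the parentheses has mean square at most $2|\nabla Y|^2$, and the third has mean square $|\nabla Y|^2$. Hence $\int\mathcal R^2\dif\Theta\le C\|Y\|_W^2$, which proves \eqref{eq:J}.

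\subsubsection*{Step 4: Summation by parts along the orbit}

Let $\rho_\ell(t)=\ell^{-1}(1-|t|/\ell)_+$, which has integral $1$. Define the bounded function
\[
F(z)=\int_\R\rho_{\ell(x_0)}(t)\,f_{\lfloor t\rfloor}\dif t,\qquad\text{so that}\qquad F(\Psi z)=\int_\R\rho_{\ell(x_1)}(t-1)\,f_{\lfloor t\rfloor}\dif t .
\]
For $z\in\calG$ we have $\ell(x_0)\ge2$ and $|\ell(x_1)-\ell(x_0)|\le1$. The two kernels thus differ by at most $C/\ell(x_0)^2$, and they involve only indices $|j|\le3\ell(x_0)$. Subtracting $f_0$ inside both integrals and using the Cauchy--Schwarz inequality, we find
\[
|F-f|\le CM,\qquad|F\circ\Psi-F|\le\frac{CM}\ell\le\frac{Ch}W\,M\qquad\text{on }\calG .
\]
Since $\Psi$ preserves volume,
\[
\int(f\circ\Psi-f)\,J\dif z=\int(F\circ\Psi-F)\,J\dif z+\int(f-F)\,(J\circ\Psi^{-1}-J)\dif z .
\]
Both integrands on the right vanish outside $\calG$. By \eqref{eq:M} and \eqref{eq:J}, each integral is at most $Ch\,\calD(f)^{1/2}\|Y\|_W$ in modulus. With \eqref{eq:flux}, this gives
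\begin{equation}\label{eq:smooth}
|(\widetilde f,\nabla^\star Y)|\le C\,\calD(f)^{1/2}\|Y\|_W .
\end{equation}

\subsubsection*{Step 5: Small scales and conclusion}

It remains to replace $\widetilde f$ by $c_\chi f$. Since $0\le\vartheta\le\nu\mathbf 1_{\{|u|\le2\sqrt d\}}$,
\[
|\widetilde f(x)-c_\chi f(x)|^2\le\int_{|u|\le2\sqrt d}|f(x+hu)-f(x)|^2\,\nu(\mathrm du).
\]
Small velocities are not covered by \eqref{eq:M}, so we split each step in two. Let $u,u'$ be independent with law $\nu$, and set $u^\pm=\frac12u\pm\frac{\sqrt3}2u'$. Each $u^\pm$ has law $\nu$, and $u^++u^-=u$. Let $\Sigma=\{\frac13\sqrt d\le|\cdot|\le3\sqrt d\}$.

Given $u$ with $|u|\le2\sqrt d$, the probability that both $u^\pm$ lie in $\Sigma$ is at least $1/C$. Indeed, for each $d$ this event contains $\{1.6\sqrt d\le|u'|\le2.3\sqrt d\}$. As $d\to\infty$, its probability tends to $1$ uniformly in $u$, because $|u^\pm|^2/d-|u|^2/(4d)\to\frac34$ in probability. Consequently
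\[
|\widetilde f(x)-c_\chi f(x)|^2\le C\,\E\Big[\mathbf 1_{\{u^\pm\in\Sigma\}}\big(|f(y)-f(x)|^2+|f(y+hu^-)-f(y)|^2\big)\Big],\qquad y=x+hu^+ .
\]
We integrate over $x\in\calO$ and change variables from $x$ to $y$ in the second term. There $|W(y)-W(x)|\le3h$, so $y\in\calO^+$. Also $\rme^{-\phi(x)}\le C\rme^{-\phi(y)}$ by \eqref{eq:weights}. We obtain
\[
\int_\calO|\widetilde f-c_\chi f|^2\dif\mu\le C\int_{\calO^+}\int_\Sigma|f(y+hu)-f(y)|^2\,\nu(\mathrm du)\,\mu(\mathrm dy)\le C\int_\calG|f_1-f_0|^2\dif\Theta .
\]
The last inequality uses the substitution $v=u+\frac h2\nabla\phi(y)$ and \eqref{eq:weights}. By \eqref{eq:M}, the right-hand side is at most $C\calD(f)$. Since $\nabla^\star Y$ is supported in $\calO$ and $c_\chi\ge1/C$, Lemma~\ref{lem:avg} follows from \eqref{eq:smooth}.\qed

\section{Proofs of Theorems~\ref{thm:gap} and~\ref{thm:weak}}

Let $f$ be centered, and let $g$ be the minimizer in \eqref{eq:N}. Then
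\begin{equation}\label{eq:split}
\|f\|^2\le2\|f-g\|^2+2\Var_\mu(g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Here $\calU=\emptyset$. By \eqref{eq:split}, \eqref{eq:wpi} and Theorem~\ref{thm:PL},
\[
\|f\|^2\le2(1+P_W)\,\calN_W(f)\le C(1+P_W)\big(\|f\|^2-\|\sfP f\|^2\big).
\]
Thus $\|\sfP f\|^2\le\big(1-\frac1{C(1+P_W)}\big)\|f\|^2$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $f$ be centered and bounded, so that $\|f\|_\infty^2\le\Phi(f)$. Truncating $g$ to $[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f]$ does not increase the functional in \eqref{eq:N}. By uniqueness of the minimizer, $\Phi(g)\le\Phi(f)$. Then \eqref{eq:split}, \eqref{eq:weak} and Theorem~\ref{thm:PL} give the weak dissipation inequality
\[
\|f\|^2\le\lambda^{-1}\calD(f)+b\,\Phi(f),\qquad\lambda=\frac1{C(1+s)}\le1,\qquad b=C\big(\beta+(1+s)\mu(\calU)\big).
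\]
We apply it to $\sfP^nf$, and use $\Phi(\sfP^nf)\le\Phi(f)$. The sequence $q_n=\|\sfP^nf\|^2-b\,\Phi(f)$ then satisfies $q_{n+1}\le(1-\lambda)q_n$. Iterating concludes the proof.
\end{proof}

\section{Specific cases}

\subsection{Benchmark potentials: proof of Theorem~\ref{thm:bench}}

We choose
\begin{equation}\label{eq:Wbench}
W(x)=\frac{\sqrt d\,\bangle x}{d+p}\quad\text{in case (a)},\qquad W(x)=\frac{\sqrt d\,\bangle x}{d+\bangle x^\alpha}\quad\text{in case (b)}.
\end{equation}
Both functions are increasing in $\bangle x$, with derivative at most $1/\sqrt d$. In case (a), $|\nabla\phi|\le(d+p)/\bangle x$ and $\|\nabla^2\phi\|_{\mathrm{op}}\le(d+p)/\bangle x^2$. In case (b), $|\nabla\phi|\le\bangle x^{\alpha-1}$ and $\|\nabla^2\phi\|_{\mathrm{op}}\le\bangle x^{\alpha-2}$. So Assumption~\ref{a:W} holds, and the condition on $h$ reads $h\le\inf W/(C_0d)$.

The following estimate is proved in Appendix~\ref{app}.

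\begin{lemma}\label{lem:PW}
The weights \eqref{eq:Wbench} satisfy \eqref{eq:wpi}. In case \textup{(a)} with $p\le d$, one can take $P_W\le Cd/\min(p,p^2)$ with $C$ universal. In case \textup{(b)}, one can take $P_W\le C_\alpha$ independently of $d$.
\end{lemma}

\paragraph{Proof of (i).}
The lower bounds follow from Theorem~\ref{thm:gap} and Lemma~\ref{lem:PW}.

For the upper bound, we quantify the familiar observation that resampling the velocity changes the energy slowly \cite{Bet}. Let $(X_0,V_0)\sim\Theta$, and let $(X_1,V_1)$ be the selected point. By Step~1 above, $(X_1,V_1)\sim\Theta$. By (E), their energies differ by at most $\Delta$. Since $\Var_\nu(|v|^2/2)=d/2$,
\[
\gap(\sfP)\,\Var_\mu(\phi)\le\tfrac12\,\E\big(\phi(X_1)-\phi(X_0)\big)^2\le\tfrac12\big(\Delta+\sqrt{2d}\big)^2 .
\]
Under $\mu$, the variable $\bangle x^{-2}$ has law $\mathrm{Beta}(p/2,d/2)$. Let $\psi_1(t)=\sum_{k\ge0}(t+k)^{-2}$ be the trigamma function, and note that $-\psi_1'(t)\ge\max\{2t^{-3},t^{-2}\}$. For $p\le d$,
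\[
\Var_\mu(\phi)=\frac{(d+p)^2}4\Big[\psi_1\big(\tfrac p2\big)-\psi_1\big(\tfrac{d+p}2\big)\Big]\ge\frac{d^2}4\Big[\psi_1\big(\tfrac p2\big)-\psi_1(p)\Big]\ge\frac{d^2}{8\min(p,p^2)} .
\]
This gives the upper bound.

\paragraph{Proof of (ii).}
Here constants depend on $\phi$, $d$ and $h$, but not on $n$, $K$ or $T$. Theorem~\ref{thm:weak} with $s=P_W$ and $\beta=0$ gives
\[
\Var_\mu(\sfP^nf)\le C'\big(\rme^{-c'n}+\mu(W>2^{K-1}h)\big)\Phi(f).
\]
In case (a), the last measure is $O(2^{-Kp})$. We take $n=\lceil(p/c')\log T\rceil$ and $K=\lfloor\log_2(T/n)\rfloor$. In case (b), it is $O(\exp(-c'2^{K\alpha/(1-\alpha)}))$. We take $n=\lceil T^\alpha\rceil$ and the same formula for $K$.

For the lower bound in case (a), let $R\ge\max\{1,Th\}$ and start the chain at a point with $|x|\ge2R$. Let $V_1,\dots,V_n$ be the velocities drawn, and set
\[
S=2^Kh\sum_{i=1}^n\big(|V_i|+d+p\big),\qquad\text{so that}\quad\E S\le C'T .
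\]
As long as the leapfrog positions stay in $\{|y|\ge R\}$, the force is at most $(d+p)/R$. The half-step velocities in iteration $i$ are then at most $|V_i|+d+p$. By induction, on the event $\{S<R\}$ all these positions stay within distance $S$ of $x$, and the chain does not enter the unit ball.

Markov's inequality gives $\sfP^nf(x)\le C'T/R$. This is at most $\mu(f)/2$ when $R$ is a large multiple of $T$. Hence
\[
\Var_\mu(\sfP^nf)\ge\tfrac14\,\mu(f)^2\,\mu(|x|\ge2R)\ge c'T^{-p}.
\]

\paragraph{Proof of (iii).}
An iteration uses at most $2|I|$ leapfrog steps. By (S), $|I|\le1+\Lambda h^{-1}(1+2\max_{j\in I}|x_j|)$. By (E), $\phi(x_j)\le H(z_0)+\Delta$ for $j\in I$. Thus $|x_j|$ is at most $\exp((H(z_0)+\Delta)/(d+p))$ in case (a), and at most $(H(z_0)+\Delta)^{1/\alpha}$ in case (b). These bounds are $\Theta$-integrable, in case (a) because $p>1$.

If the initial density is $f$, the density after $n$ iterations is at most $\|f\|_\infty$. So the expected cost of an iteration is bounded uniformly in $n$. By (i), $O(\log(1/\varepsilon))$ iterations suffice.\qed

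\subsection{Other potentials}

\begin{example}[Bounded forces]\label{ex:bounded}
Assume, as in \cite{BSWW}, that $|\nabla\phi|\le L_1$ and $\|\nabla^2\phi\|_{\mathrm{op}}\le L_2$. The constant $W=\min\{\sqrt d/L_1,L_2^{-1/2}\}$ satisfies Assumption~\ref{a:W}, and $\calU=\emptyset$ when $C_0dh\le W\le2^{K-1}h$. Suppose that $\mu$ satisfies a weak Poincar\'e inequality $\Var_\mu(g)\le s\,\mu(|\nabla g|^2)+\beta(s)\Phi(g)$ for all $s>0$. Theorem~\ref{thm:weak} then gives
\[
\Var_\mu(\sfP^nf)\le C\inf_{s>0}\Big\{\exp\Big(-\frac n{C(1+sW^{-2})}\Big)+\beta(s)\Big\}\,\Phi(f).
\]
Up to constants, this is the bound of \cite{RW} for overdamped Langevin dynamics at time $nW^2$.
\end{example}

\begin{example}[Light tails]\label{ex:light}
Assume that $\|\nabla^2\phi\|_{\mathrm{op}}\le L$ and $\Var_\mu(g)\le C_{\mathrm P}\,\mu(|\nabla g|^2)$. No convexity is required. The weight $W=\sqrt d/(\sqrt{Ld}+|\nabla\phi|)$ satisfies Assumption~\ref{a:W}.

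Taylor's formula for $\phi(x-y)$ gives the known bound $\mu(\rme^{y\cdot\nabla\phi})\le\rme^{L|y|^2/2}$. Averaging over a centered Gaussian $y$ with covariance $\mathrm{Id}/(2L)$ shows that, for $r\ge1$,
\[
\mu\big(|\nabla\phi|>r\sqrt{Ld}\big)\le\varepsilon_r:=2^{d/2}\rme^{-r^2d/4}.
\]
Let $\eta$ be the piecewise linear cut-off of $|\nabla\phi|$ between $r\sqrt{Ld}$ and $2r\sqrt{Ld}$. Then $|\nabla\eta|^2\le L/d$, and $W\ge1/(3r\sqrt L)$ on the support of $\eta$. Applying the Poincar\'e inequality to $\eta(g-\mu(g))$ yields \eqref{eq:weak} with $s=36r^2LC_{\mathrm P}$ and $\beta=(2+4LC_{\mathrm P}/d)\varepsilon_r$.

If $2C_0rd\sqrt L\,h\le1$ and $2^{K-1}h\sqrt L\ge1$, then $\mu(\calU)\le\varepsilon_r$. Theorem~\ref{thm:weak} gives
\[
\Var_\mu(\sfP^nf)\le\exp\Big(-\frac n{C(1+r^2LC_{\mathrm P})}\Big)\Var_\mu(f)+C(1+r^2LC_{\mathrm P})\,\varepsilon_r\,\Phi(f).
\]
\end{example}

\appendix
\section{Weighted Poincar\'e constants of the benchmark potentials}\label{app}

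We prove Lemma~\ref{lem:PW}. Inequalities of this type are known \cite{BL,CGGR,BJM}. We include a short proof to track the dimension for the weights \eqref{eq:Wbench}, using the radial decomposition of \cite{Bob}. By cut-off and mollification, it suffices to consider $g\in C_{\mathrm c}^\infty(\R^d)$.

We use Hardy's inequality in the following form. Let $\varrho$ be a probability density on $\R$. Suppose that $\int_t^\infty\varrho\le\tau(t)\varrho(t)$ for $t\ge t_0$, and that $\int_{-\infty}^t\varrho\le\tau(t)\varrho(t)$ for $t\le t_0$. Then integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hardy}
\int\big(G-G(t_0)\big)^2\varrho\le4\int\tau^2(G')^2\varrho
\end{equation}
for smooth bounded $G$.

If $d=1$, apply \eqref{eq:hardy} to the density of $\mu$ with $t_0=0$. One can take $\tau=2^{(1+p)/2}\bangle x/p$ in case (a), and $\tau=C_\alpha\bangle x^{1-\alpha}$ in case (b). This proves the lemma for $d=1$.

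Let $d\ge2$, and write $x=r\theta$ with $r=|x|$. The variables $r$ and $\theta$ are independent under $\mu$. The density $\varrho=\rme^{-V}$ of $t=\log r$ satisfies $V'=m-d$, where $m=r\,\partial_r\phi$ is increasing. Let $t_0$ be its mode and $\sigma=1/\varrho(t_0)$. By convexity of $V$, we can take $\tau=\min\{\sigma,1/(m-d)_+\}$.

Decompose $\Var_\mu(g)=\E_\theta\Var_r(g)+\Var_\theta(\E_rg)$. We bound the first term by \eqref{eq:hardy}. For the second we use the spectral gap $d-1$ of the sphere, together with
\[
|\nabla_\theta\E_rg|^2\le\mu(r^2W^{-2})\,\E_r\big(W^2|\nabla g|^2\big).
\]
This gives
\begin{equation}\label{eq:radial}
P_W\le4\sup\frac{\tau^2r^2}{W^2}+\frac{\mu(r^2W^{-2})}{d-1}.
\end{equation}

In case (a), $r^2$ is a ratio of independent Gamma variables with shapes $d/2$ and $p/2$. Hence $\Var(t)=\frac14(\psi_1(d/2)+\psi_1(p/2))$. Every density on $\R$ satisfies $(\sup\varrho)^{-2}\le12\Var(t)$, and $\psi_1(y)\le y^{-1}+y^{-2}$. So $\sigma^2\le C(d^{-1}+p^{-1}+p^{-2})$, and \eqref{eq:radial} yields
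\[
P_W\le C\,\frac{(d+p)^2}d\Big(\frac1d+\frac1p+\frac1{p^2}\Big).
\]
This is the claimed bound when $p\le d$.

In case (b), $m=\alpha r^2\bangle x^{\alpha-2}$ satisfies $\alpha m\le\partial_tm\le2m$, and $m=d$ at $t_0$. Therefore
\[
V(t_0+y)-V(t_0)\ge\frac d\alpha\big(\rme^{\alpha y}-1-\alpha y\big)\qquad\text{for all }y\in\R .
\]
It follows that $\sigma\le C_\alpha/\sqrt d$. Distinguishing $m\le2d$ from $m>2d$, we get $\tau\le C_\alpha\sqrt d/(d+m)$. Since $\bangle x^\alpha\le1+m/\alpha$, we also have $r/W\le C_\alpha(d+m)/\sqrt d$. So the first term of \eqref{eq:radial} is at most $C_\alpha$.

Finally, integration by parts gives $\mu(m)=d$ and $\mu((m-d)^2)=\mu(\partial_tm)\le2d$. Hence $\mu(r^2W^{-2})\le C_\alpha d$, and the second term of \eqref{eq:radial} is also at most $C_\alpha$.\qed

\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, M.~Novack. Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE} 17 (2024), 1953--2010.

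\bibitem{ALL} C.~Andrieu, A.~Lee, S.~Livingstone. A general perspective on the Metropolis--Hastings kernel. arXiv:2012.14881.

\bibitem{ALPW} C.~Andrieu, A.~Lee, S.~Power, A.~Q.~Wang. Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC. \emph{Ann. Statist.} 50 (2022), 3592--3618.

\bibitem{Bet} M.~Betancourt. A conceptual introduction to Hamiltonian Monte Carlo. arXiv:1701.02434.

\bibitem{Bob} S.~G.~Bobkov. Spectral gap and concentration for some spherically symmetric probability measures. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer (2003), 37--43.

\bibitem{BL} S.~G.~Bobkov, M.~Ledoux. Weighted Poincar\'e-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.} 37 (2009), 403--427.

\bibitem{BJM} M.~Bonnefont, A.~Joulin, Y.~Ma. Spectral gap for spherically symmetric log-concave probability measures, and beyond. \emph{J. Funct. Anal.} 270 (2016), 2456--2482.

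\bibitem{BO} N.~Bou-Rabee, S.~Oberd\"orster. Mixing of the No-U-Turn sampler and the geometry of Gaussian concentration. arXiv:2410.06978.

\bibitem{BM} M.~Bre\v sar, A.~Mijatovi\'c. Subexponential lower bounds for $f$-ergodic Markov processes. \emph{Probab. Theory Related Fields} (2024).

\bibitem{BS} G.~Brigati, G.~Stoltz. How to construct explicit decay rates for kinetic Fokker--Planck equations? \emph{SIAM J. Math. Anal.} 57 (2025).

\bibitem{BSWW} G.~Brigati, G.~Stoltz, A.~Q.~Wang, L.~Wang. Explicit convergence rates of underdamped Langevin dynamics under weighted and weak Poincar\'e--Lions inequalities. arXiv:2407.16033.

\bibitem{CLW} Y.~Cao, J.~Lu, L.~Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. \emph{Arch. Ration. Mech. Anal.} 247 (2023), 90.

\bibitem{Stan} B.~Carpenter et al. Stan: a probabilistic programming language. \emph{J. Stat. Softw.} 76 (2017).

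\bibitem{CGGR} P.~Cattiaux, N.~Gozlan, A.~Guillin, C.~Roberto. Functional inequalities for heavy tailed distributions and application to isoperimetry. \emph{Electron. J. Probab.} 15 (2010), 346--385.

\bibitem{Die} H.~Dietert. $L^2$-hypocoercivity for non-equilibrium kinetic equations. arXiv:2310.13456.

\bibitem{Dub} B.~Dubail. Flow Poincar\'e inequalities for non-reversible Markov chains and application to persistent Metropolis chains. arXiv:2612.14512.

\bibitem{DGKSV} A.~Durmus, S.~Gruffaz, M.~Kailas, E.~Saksman, M.~Vihola. On the convergence of dynamic implementations of Hamiltonian Monte Carlo and No U-Turn samplers. arXiv:2307.03460.

\bibitem{EL} A.~Eberle, F.~L\"orler. Non-reversible lifts of reversible diffusion processes and relaxation times. \emph{Probab. Theory Related Fields} (2024).

\bibitem{FNZ} Q.~Feng, H.~M.~Nguyen, L.~Zhu. Underdamped anchored Langevin dynamics. arXiv:2610.36470.

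\bibitem{GRW} M.~Gao, G.~O.~Roberts, A.~Q.~Wang. Limitations of nonreversible lifts for subgeometric diffusions. arXiv:2611.18548.

\bibitem{HG} M.~D.~Hoffman, A.~Gelman. The No-U-Turn sampler: adaptively setting path lengths in Hamiltonian Monte Carlo. \emph{J. Mach. Learn. Res.} 15 (2014), 1593--1623.

\bibitem{JG} L.~T.~Johnson, C.~J.~Geyer. Variable transformation to obtain geometric ergodicity in the random-walk Metropolis algorithm. \emph{Ann. Statist.} 40 (2012), 3050--3076.

\bibitem{LBBG} S.~Livingstone, M.~Betancourt, S.~Byrne, M.~Girolami. On the geometric ergodicity of Hamiltonian Monte Carlo. \emph{Bernoulli} 25 (2019), 3109--3138.

\bibitem{MN} A.~Mijatovi\'c, V.~Niraj. Hypocoercivity of tempered bouncy particle samplers for heavy-tailed targets. arXiv:2608.29657.

\bibitem{Ob} S.~Oberd\"orster. On accelerated mixing of the No-U-turn sampler. arXiv:2507.13259.

\bibitem{RW} M.~R\"ockner, F.-Y.~Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185 (2001), 564--603.

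\bibitem{VR} G.~Vasdekis, G.~O.~Roberts. Speed up Zig-Zag. \emph{Ann. Appl. Probab.} 33 (2023).

\end{thebibliography}

\end{document}
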